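\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{DSP}{Ramified Deligne--Simpson Problem}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introcox}{Theorem \ref{thm:cox}}
\newtheorem*{introgal}{Theorem \ref{thm:gal}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
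\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\widehat{\nabla}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}

\title{The ramified Deligne--Simpson problem for simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Deligne--Simpson problem asks for irreducible connections with prescribed singularities. For a complex simple group $G$, the irregular problem has been solved for connections on $\mathbb{G}_m$ with one toral and one regular singularity. We prove an existence theorem for every curve, any number of singular points and arbitrary formal types, with no genericity hypothesis. To each formal $G$-connection we attach an integer, its Coxeter conductor. An irreducible connection on $\pp$ exists as soon as the conductors add up to more than twice the Coxeter number, and this bound cannot be lowered in general. In positive genus, the irregular problem always has a solution. The connections we construct have differential Galois group $G$, apart from a short list of possible subgroups. We also obtain a sharper bound when one singularity is maximally ramified.
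\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical Deligne--Simpson problem}
Given conjugacy classes $C_1,\dots,C_k$ in $\GL_n(\C)$, Deligne and Simpson asked when there is an irreducible tuple of matrices $A_i\in C_i$ with product $1$ \cite{Sim}. Kostov treated generic eigenvalues \cite{Kostov}, and Crawley-Boevey solved the additive analogue by means of quivers \cite{CB}. The multiplicative problem was settled in \cite{CBS,CBH,Shu}.

One inequality organizes all of this work:
\begin{equation}\label{eq:katz}
\sum_{i}\ \min_{\lambda\in\C}\rk(A_i-\lambda)\ \ge\ 2n .
\end{equation}
If it holds strictly and the determinants multiply to $1$, then a solution exists, whatever the eigenvalues are. If it fails, then Katz's middle convolution \cite{Katz} lowers the rank of any solution. In quiver language, \eqref{eq:katz} defines the fundamental region.

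\subsection{The ramified problem for simple groups}
Hiroe extended the additive theory to unramified irregular singularities \cite{Hiroe}. Kulkarni, Livesay, Matherne, Nguyen and Sage \cite{KLMNS} began the study of ramified singularities. They posed the problem for \emph{toral} (also called isoclinic) singularities, those with regular semisimple leading term. They solved it for $\GL_n$ with one maximally ramified and one regular singular point, and made a conjecture for other groups.

From now on, $G$ is a connected complex algebraic group with simple Lie algebra $\fg$ and Coxeter number $h$. Let $X$ be a connected smooth projective curve of genus $g$, let $S\subset X$ be a nonempty finite set, and put $U=X\setminus S$. An algebraic $G$-connection on $U$ is \emph{irreducible} if it has no horizontal reduction to a proper parabolic subgroup.

\begin{DSP}
For each $x\in S$, let $\fn_x$ be a $G$-connection on the formal punctured disk at $x$. Is there an irreducible $G$-connection on $U$ whose restriction to this disk is isomorphic to $\fn_x$ for every $x$?
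\end{DSP}

If so, we call $(\fn_x)$ \emph{realizable}. We prescribe the entire formal isomorphism class, including the formal monodromy. Unlike \cite{KLMNS}, we do not ask for a framing on the trivial bundle.

Jakob and Yun \cite{JY} studied connections on $\pp$ with one toral and one regular singular point. They gave criteria in terms of Cherednik algebras and affine Springer fibers, and made them explicit for classical groups and for maximally ramified singularities. Kamgarpour and Whitbread \cite{KW} completed the exceptional groups by counting points on braid varieties. For regular singularities, character bounds give information about representation varieties of Fuchsian groups \cite{LST}. We know of no existence theorem in the literature that allows both an arbitrary simple group and arbitrary formal types. Neither quivers nor middle convolution are available in this generality.

\subsection{The Coxeter conductor}
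We show that \eqref{eq:katz} nevertheless has an analogue, with $h$ in place of $n$. In \S\ref{s:conductor}, we define an integer $c(\fn)\ge0$, the \emph{Coxeter conductor}, for every formal $G$-connection. It is easy to estimate. For a Levi subalgebra $\fm$, let $h(\fm)$ be the largest Coxeter number of a simple factor, with $h(\fm)=1$ if $\fm$ is abelian. Let $e_0,\dots,e_\ell$ be root vectors for the nodes of the extended Dynkin diagram, and let $n_0,\dots,n_\ell$ be the marks.
\begin{itemize}
\item If $\fn$ is regular singular, with semisimple monodromy centralized exactly by the Levi subalgebra $\fm$, then $c(\fn)\ge h-h(\fm)$.
\item If $\fn$ has nilpotent residue, and the closure of its orbit contains $\sum_{i\in J}e_i$, then $c(\fn)\ge\sum_{i\in J}n_i$.
\item If $\fn$ is toral of slope $\nu$, then $c(\fn)=\lceil (h-1)(1+\nu)\rceil$.
\item In general, let $\fm_0\subset\dots\subset\fm_n$ be the chain of Levi subalgebras defined by the Levelt--Turrittin form on a cover of degree $m$. Then
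\[
c(\fn)\ \ge\ h-h(\fm_0)+\frac1m\sum_{j=1}^n\bigl(h-h(\fm_j)\bigr).
\]
\end{itemize}

\begin{intromain}
Let $(\fn_x)_{x\in S}$ be arbitrary formal $G$-connections, and put $c_x=c(\fn_x)$. They are realizable in each of the following cases:
\begin{enumerate}
\item $g=0$ and $\sum c_x>2h$;
\item $g=1$ and $\sum c_x\ge2$;
\item $g\ge2$;
\item $g=0$, $\sum c_x=2h$, and $h/q$ divides no exponent of $G$, where $q$ is the greatest common divisor of $h$ and the $c_x$.
\end{enumerate}
\end{intromain}

Every irregular formal connection has conductor at least $2$, so this solves the irregular problem completely in positive genus. On $\pp$, it leaves only collections with at most $2h$ noncentral singularities, all of slope less than $2h$. Outside type $A$, it also leads to a complete solution whenever two of the singularities are toral (Corollary~\ref{cor:toral}).

The strict inequality in (1) cannot be weakened in general: Example~\ref{ex:sharp} gives a collection for $E_7$ with $\sum c_x=2h$ that is not realizable. On the other hand, the theorem is not a necessary and sufficient criterion on $\pp$. As for $\GL_n$, there are realizable collections below the bound, and we do not classify them.

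\subsection{Coxeter singularities}
A formal $G$-connection is \emph{maximally ramified}, or \emph{Coxeter}, if its slope is $r/h$ with $\gcd(r,h)=1$. Such a singularity contributes more than its conductor.

\begin{introcox}
Let $X=\pp$, and suppose that $\fn_{x_0}$ is maximally ramified of slope $r/h$. If
\[
\sum_{x\ne x_0}c(\fn_x)\ \ge\ h-r,
\]
then $(\fn_x)_{x\in S}$ is realizable.
\end{introcox}

For $\SL_n$ with one further regular singular point, this is the condition found in \cite{KLMNS}: each eigenvalue has at most $r$ Jordan blocks. Here the group, the number of further singularities and their formal types are all arbitrary.

\subsection{Differential Galois groups}
Our connections are usually as large as possible.

\begin{introgal}
In cases (1)--(3) of Theorem~\ref{thm:main}, the connection can be chosen so that its differential Galois group is $G$, or has Lie algebra $\fh$ with $(\fg,\fh)$ of type
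\[
(A_{2k-1},C_k),\quad (D_k,B_{k-1}),\quad (B_3,G_2),\quad (D_4,G_2),\quad\text{or}\quad (E_6,F_4).
\]
\end{introgal}

\subsection{Methods and organization of the paper}
We deform a \emph{cyclic} Higgs field, one on which only the top invariant polynomial is nonzero. Such a field is determined by a single $h$-differential, which is why a single inequality suffices. The main local result is that every formal connection $\fn$ degenerates to every cyclic field whose $h$-differential has a pole of order at most $c(\fn)$.

Cyclic elements go back to Kostant \cite{Kos59}; for cyclic Higgs bundles, see \cite{Bar}. Wen \cite{Wen} used the spectral curves $y^n=a$ for the nilpotent additive problem for $\GL_n$, and spectral curves are also used in \cite{LL}. The passage from Higgs fields to connections by a small parameter is due to Deligne and Simpson. It is used for toral singularities in \cite{BBAMY,JY}. The list in Theorem~\ref{thm:gal} is the one found by Frenkel and Gross \cite{FG} for their rigid connection.

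In \S\ref{s:cyclic}, we collect facts about cyclic elements. We define and estimate the conductor in \S\ref{s:conductor}, and construct the local degenerations in \S\ref{s:local}. The existence theorems are proved in \S\ref{s:global}. We treat Galois groups and sharpness in \S\ref{s:galois}.

\section{Cyclic elements}\label{s:cyclic}

Let $\ft\subset\fg$ be a Cartan subalgebra with Weyl group $W$, and let $\chi\colon\fg\to\fc=\ft/W$ be the adjoint quotient. We use homogeneous generators of the invariant ring as coordinates on $\fc$. The last has degree $h$, and the others have smaller degree. Put
\[
[a]=(0,\dots,0,a)\in\fc .
\]
We write $y\cdot b$ for the weighted action of a scalar $y$ on $b\in\fc$, so that $\chi(yZ)=y\cdot\chi(Z)$. For a reductive Lie algebra $\fm$, we have $\fc_\fm=\fz(\fm)\times\prod_\fl\fc_\fl$, where $\fl$ runs over the simple factors.

Let $e_1,\dots,e_\ell$ be simple root vectors. With suitable coordinates, the Kostant section \cite{Kos63} is
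\[
\varepsilon(b)=\sum_{i=1}^\ell e_i+\sum_{j=1}^\ell b_jp_j,
\]
where the $p_j$ lie in the sum of the negative root spaces. Its values are regular elements. Any automorphism fixing the principal $\mathfrak{sl}_2$-triple preserves its image, and hence commutes with $\varepsilon$.

Write the highest root as $\sum_{i=1}^\ell n_i\alpha_i$, put $n_0=1$, and let $e_0$ be a lowest root vector. Then $\sum_{i=0}^\ell n_i=h$. For a proper subset $J\subset\{0,\dots,\ell\}$, put $e_J=\sum_{i\in J}e_i$ and $n(J)=\sum_{i\in J}n_i$. We use the same notation for the simple factors of a Levi subalgebra.

\begin{lem}\label{l:conj}
Let $K\supset\C$ be algebraically closed. Two regular semisimple elements of $\fg(K\ls t)$ with the same invariants are conjugate under $G(K\ls t)$.
\end{lem}

\begin{proof}
Their transporter is a torsor under a torus. Such a torsor is trivial, because $K\ls t$ has cohomological dimension $1$.
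\end{proof}

Let $E\supset\C$ be a field, and let $\theta\in\fg(E)$ be regular semisimple. Over $\overline E$, conjugate its centralizer to $\ft$. The Galois action on the centralizer then becomes the usual action on $\ft(\overline E)$, twisted by a homomorphism to $W$. Let $W_\theta$ be the image of this homomorphism. We call $\theta$ \emph{elliptic} if $\ft^{W_\theta}=0$. This depends only on $\chi(\theta)$.

\begin{lem}\label{l:elliptic}
Let $\theta\in\fg(E)$ be elliptic.
\begin{enumerate}
\item No proper parabolic subalgebra defined over $E$ contains $\theta$.
\item If $\varphi\in\fg(E)$ commutes with $\theta$ and $\chi(\varphi)\in\fc(\C)$, then $\varphi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A parabolic subalgebra as in (1) contains the centralizer of $\theta$. The sum of the roots in its nilradical is then nonzero and fixed by $W_\theta$, which is impossible. In (2), $\varphi$ corresponds to a point of $\ft(\overline E)$ with constant invariants, hence to a point of $\ft(\C)$. Since $\varphi$ is defined over $E$, this point is fixed by $W_\theta$.
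\end{proof}

\begin{lem}\label{l:cyclic}
Let $a\in E^*$, and write $[E(a^{1/h}):E]=h/q$. Every $\theta\in\fg(E)$ with $\chi(\theta)=[a]$ is regular semisimple. It is elliptic if $h/q$ divides no exponent of $G$, and in particular if $q=1$.
\end{lem}

\begin{proof}
Let $w$ be a Coxeter element. It has a regular eigenvector $v$ with eigenvalue $\xi=e^{2\pi i/h}$, which we may scale so that $\chi(v)=[1]$ \cite{Kos59}. Thus $\theta$ is conjugate over $\overline E$ to $a^{1/h}v$. The Galois group multiplies $a^{1/h}$ by the powers of $\xi^q$. Since $v$ is regular, $W_\theta=\langle w^q\rangle$. The eigenvalues of $w^q$ are the numbers $\xi^{qj}$ with $j$ an exponent, and all exponents satisfy $0<j<h$.
\end{proof}

\section{The Coxeter conductor}\label{s:conductor}

\subsection{Formal connections}
Let $u^m=t$, and let $\zeta$ be a primitive $m$th root of unity. We write $\ord$ for the order in $u$, and $\val=\ord/m$. An element $\tau\in G$ with $\tau^m=1$ defines an automorphism
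\[
\sigma(Z(u))=\Ad(\tau)Z(\zeta u)
\]
of $\fg\ls u$, and likewise of $G\ls u$. Choose a cocharacter $\lambda$ with $\lambda(\zeta)=\tau$. Conjugation by $\lambda(u)$ identifies $\fg\ls u^\sigma$ with $\fg\ls t$. If $A$ is fixed by $\sigma$, the gauge transformation $\lambda(u)$ carries $d+A\frac{du}u$ to
\begin{equation}\label{eq:descent}
d+\frac1m\bigl(\Ad(\lambda(u))A-\lambda\bigr)\frac{dt}t,
\end{equation}
which is defined over $\C\ls t$. We call it the \emph{descent} of $d+A\frac{du}u$.

The identity component $P$ of $G\ps u^\sigma$ is a parahoric subgroup. Its Lie algebra is $\fp=\fg\ps u^\sigma$, with pronilpotent radical $\fp^+=(u\fg\ps u)^\sigma$.

Let $\gamma=\sum_{j=0}^n\gamma_ju^{-j}$ with $\gamma_j\in\ft$, where $\gamma_n\neq0$ if $n>0$. Let $M_j$ be the Levi subgroup centralizing $\gamma_j,\dots,\gamma_n$. We obtain a chain
\[
\fm\coloneqq\fm_0\subset\fm_1\subset\dots\subset\fm_{n+1}=\fg .
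\]

\begin{definition}
A \emph{normal form} of a formal $G$-connection $\fn$ is a quadruple $(m,\tau,\gamma,Y)$ such that
\begin{enumerate}
\item $\gamma$ is fixed by $\sigma$, and $Y\in\fm^\sigma$ is nilpotent;
\item $j+\ad\gamma_0$ is invertible on $(u^j\fm_1)^\sigma$ for every $j>0$; and
\item $\fn$ is isomorphic to the descent of $d+(\gamma+Y)\frac{du}u$.
\end{enumerate}
We write $\orb$ for the orbit of $Y$ under the identity component of $M_0^\sigma$.
\end{definition}

The slope of $\fn$ is $n/m$. The connection is toral if $n>0$ and $\fm_n=\ft$. The next lemma is a form of the reduction theory of Babbitt and Varadarajan \cite{BV}.

\begin{lem}\label{l:normal}
Every formal $G$-connection $\fn$ has a normal form. Moreover, let $K\supset\C$ be algebraically closed, and take $p\in P(K)$ and $\eta\in\fp^+(K)$. Then the descent of $d+(\Ad(p)(\gamma+Y)+\eta)\frac{du}u$ is isomorphic to $\fn$ over $K\ls t$.
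\end{lem}

\begin{proof}
By \cite{BV}, some pullback of $\fn$ has the form $d+(\gamma+Y)\frac{du}u$, with $Y$ nilpotent and commuting with $\gamma$. Choose a decomposition $\C=\Q\oplus\C'$ of $\Q$-vector spaces. After enlarging $m$ and gauging by a cocharacter, we may assume that all weights take values in $\C'$ on $\gamma_0$. In a faithful representation, no two eigenvalues of $\gamma_0$ then differ by a nonzero integer. Hence every isomorphism between this connection and a Galois conjugate is constant. The descent datum is therefore an element $\tau\in G$ with $\tau^m=1$, and we obtain a normal form.

For the second claim, gauging by $p^{-1}$ reduces us to $p=1$. Suppose that $\eta\in\fm_{j+1}\ps u$ with $j\ge1$. A term of $\eta$ of order $i>0$ lying in $[\gamma_j,\fm_{j+1}]$ is removed by a $\sigma$-fixed gauge transformation $\exp(u^{i+j}Z)$ with $Z\in\fm_{j+1}$, and all other changes have order greater than $i$. Doing this for $j=n,\dots,1$ moves $\eta$ into $\fm_1\ps u$. A gauge transformation $\exp(u^iZ)$ with $Z\in\fm_1$ now changes the coefficient of $u^i$ by $-(i+\ad(\gamma_0+Y))Z$. By condition (2), we can remove $\eta$ term by term.
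\end{proof}

\subsection{The conductor}
Fix a normal form. The automorphism $\sigma$ preserves each $\fm_j$, so it acts on $\fc_{\fm_j}(K\ls u)$.

\begin{definition}\label{d:adm}
Let $\kappa$ be a $\sigma$-invariant function from the simple factors of $\fm$ to the nonnegative reals. We call $\kappa$ \emph{admissible} if the following holds for every algebraically closed $K\supset\C$. Suppose that $b\in\fc_\fm(K\ps u)^\sigma$ vanishes at $u=0$, and that its coordinates on each simple factor $\fl$ have valuation greater than $\kappa(\fl)$. Then $b=\chi_\fm(Z)$ for some $Z\in\fm(K\ps u)^\sigma$ with constant term in $\overline\orb$.
\end{definition}

A \emph{branch} is a chain $\fl_0\subset\fl_1\subset\dots\subset\fl_n$ in which each $\fl_j$ is zero or a simple factor of $\fm_j$. We set $h(0)=1$ and $\kappa(0)=0$.

\begin{definition}
The \emph{Coxeter conductor} $c(\fn)$ is the largest value of
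\begin{equation}\label{eq:conductor}
\min_{\text{branches}}\ \Bigl\lceil\, h-1-\kappa(\fl_0)+\frac1m\sum_{j=1}^n\bigl(h-h(\fl_j)\bigr)\Bigr\rceil
\end{equation}
over all normal forms of $\fn$ and all admissible $\kappa$.
\end{definition}

If $\fn$ has slope $\nu$, then \eqref{eq:conductor} is at most $\lceil(h-1)(1+\nu)\rceil$. Our theorems only need lower bounds for $c(\fn)$, so any one admissible function may be used in practice. The next lemma supplies explicit ones.

\begin{lem}\label{l:kappa}\leavevmode
\begin{enumerate}
\item Let $e_i$ be simple root vectors for a $\sigma$-stable pair of Borel and Cartan subalgebras of $\fm$. Let $k_i\ge0$ be integers such that $\sum u^{k_i}e_i$ is fixed by $\sigma$ and has constant term in $\overline\orb$. Then
\[
\kappa(\fl)=\frac1m\sum_{e_i\in\fl}n_ik_i
\]
is admissible. One can always arrange that $0<k_i\le m$, with some $k_i<m$ if $\sigma$ acts nontrivially on $[\fm,\fm]$. In particular, $\kappa(\fl)=h(\fl)-1$ is admissible.
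\item Suppose that $\tau$ lies in a maximal torus of $M_0$, and take root vectors for this torus. For each simple factor $\fl$, choose integers $k_i\ge0$, indexed by its extended Dynkin diagram and not all zero, such that each $u^{k_i}e_i$ is fixed by $\sigma$. Let $J_\fl=\{i\mid k_i=0\}$. If $\sum_\fl e_{J_\fl}\in\overline\orb$, then
\[
\kappa(\fl)=\frac1m\sum_{i\ge0}n_ik_i-1
\]
is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, let $\mu$ be the coweight of $[\fm,\fm]$ with $\langle\alpha_i,\mu\rangle=k_i$ for all simple roots $\alpha_i$. It is fixed by $\Ad(\tau)$. The automorphism $\Ad(\tau)\Ad(\mu(\zeta))$ fixes the sum of the simple root vectors and the sum of the positive coroots, so it commutes with the Kostant section $\varepsilon_\fm$. If $b$ is fixed by $\sigma$, it follows that
\[
Z=\Ad(\mu(u))\,\varepsilon_\fm(b)
\]
is fixed by $\sigma$. This element has invariants $b$. It is the sum of the central part of $b$, the terms $u^{k_i}e_i$ for the simple roots, and terms in negative root spaces. If the coordinates of $b$ on $\fl$ have order at least $v$, then the component of $Z$ in $\fl_{-\alpha}$ has order at least $v-\langle\alpha,\mu\rangle$.

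In case (1), we may take $v>m\kappa(\fl)\ge\langle\alpha,\mu\rangle$. Hence $Z$ is integral and has the same constant term as $\sum u^{k_i}e_i$. This proves admissibility.

A $\sigma$-stable pair exists because $\Ad(\tau)$ has finite order \cite[Theorem 7.5]{St}. Consider an orbit of $\sigma$ of size $d$ on the simple roots, and pick $\alpha_i$ in it. There is an integer $0<k_i\le m/d$ such that $u^{k_i}e_i$ is fixed by $\sigma^d$. We use the images of this vector under $\sigma$ for the rest of the orbit. If every $k_i$ equals $m$, then $\sigma$ fixes every $e_i$, and so acts trivially on $[\fm,\fm]$. Finally, increasing an admissible function keeps it admissible.

In case (2), the number $N=\frac1m\sum_{i\ge0}n_ik_i$ is a positive integer, because $\sum_{i\ge0}n_i\alpha_i=0$. The coordinates of $b$ lie in $K\ps t$, so we may take $v=mN$. Write $\alpha=\sum_{i\ge0}n_i'\alpha_i$ with $n'_0=0$. Then
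\[
mN-\langle\alpha,\mu\rangle=\sum_{i\ge0}(n_i-n_i')k_i\ge0,
\]
with equality only if $-\alpha$ is a nonnegative combination of the $\alpha_i$ with $i\in J_\fl$. Thus $Z$ is integral. Its constant term lies in the nilradical of a Borel subalgebra of the reductive subalgebra of $\fm^\sigma$ with simple roots $\bigcup J_\fl$. The orbit of $\sum e_{J_\fl}$ under the corresponding Borel subgroup is dense in this nilradical. So the constant term lies in $\overline\orb$.
\end{proof}

We call $\fn$ \emph{central} if its adjoint connection is trivial.

\begin{prop}\label{p:values}
Let $\fn$ have slope $\nu$ and normal form $(m,\tau,\gamma,Y)$.
\begin{enumerate}
\item We have $c(\fn)\ge h-h(\fm_0)+\frac1m\sum_{j=1}^n(h-h(\fm_j))\geq 0$.
\item If $\fn$ is toral, then $c(\fn)=\lceil(h-1)(1+\nu)\rceil$.
\item If $\fn$ is not central, then $c(\fn)\ge1+\nu$.
\item If $\tau$ is central and $\sum_\fl e_{J_\fl}\in\overline\orb$, then, with $J_0=\varnothing$,
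\[
c(\fn)\ \ge\ \min_{\text{branches}}\Bigl(h-h(\fl_0)+n(J_{\fl_0})+\frac1m\sum_{j=1}^n\bigl(h-h(\fl_j)\bigr)\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow by taking $\kappa(\fl)=h(\fl)-1$. A proper Levi subalgebra satisfies $h(\fm)<h$, so (1) implies (3) when $\gamma\ne0$. For (4), apply Lemma~\ref{l:kappa}(2) with $k_i=0$ on $J_\fl$ and $k_i=m$ elsewhere.

It remains to prove (3) when $\gamma=0$. If $\tau$ is not central, Lemma~\ref{l:kappa}(1) gives an admissible $\kappa$ with $\kappa(\fg)<h-1$. If $\tau$ is central, then $Y\ne0$, so $e_0\in\overline\orb$ and (4) applies.
\end{proof}

This gives the estimates in the introduction. For the first of them, recall that the center of a Levi subgroup is generated by its identity component and the center of $G$. The semisimple classes in question therefore have normal forms with $\tau$ central.

\begin{example}\label{ex:sl}
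Let $G=\SL_h$, and let $\fn$ be unramified, viewed as a connection of rank $h$. Part (4) gives
\[
c(\fn)\ \ge\ \min_{L}\ \bigl(h-\dim H^0(\fn\otimes L^{-1})+\operatorname{Irr}(\fn\otimes L^{-1})\bigr),
\]
where $L$ runs over formal connections of rank one. For a regular singularity with monodromy $A$, the right side is $\min_\lambda\rk(A-\lambda)$, the term in \eqref{eq:katz}.
\end{example}

\section{Degenerations of formal connections}\label{s:local}

We first show that the top invariant of $\gamma$ can be moved a long way by a small perturbation inside $\fm$. Fix a normal form and an admissible $\kappa$ for which \eqref{eq:conductor} equals $c=c(\fn)$.

\begin{lem}\label{l:hensel}
Let $K\supset\C$ be algebraically closed, and let $a\in K\ls t$ satisfy $\val a\ge h-c$. Then there is $Z\in\fm(K\ps u)^\sigma$, with constant term in $\overline\orb$, such that
\[
\chi(\gamma+Z)=\chi(\gamma)+[a].
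\]
\end{lem}

\begin{proof}
By \eqref{eq:conductor}, every branch satisfies
\begin{equation}\label{eq:branch}
\ord a+nh-\sum_{j=1}^nh(\fl_j)>m\kappa(\fl_0)\ge0 .
\end{equation}
Put $\delta_j=\gamma_j+u\gamma_{j-1}+\dots+u^j\gamma_0$. For $j=n,\dots,0$, we construct points $b_j\in\fc_{\fm_j}(K\ps u)$ with the following properties.
\begin{enumerate}
\item[(i)] The image of $b_j$ in $\fc_{\fm_{j+1}}$ is $b_j'$, where
\[
b_n'=u^n\cdot(\chi(\gamma)+[a]),\qquad b_j'=u^{-1}\cdot(b_{j+1}-\gamma_{j+1})\quad(j<n).
\]
Here $\gamma_{j+1}$ is subtracted from the central component.
\item[(ii)] On a simple factor $\fl$ of $\fm_j$, the coordinates of $b_j-\chi_{\fm_j}(\delta_j)$ have order at least the minimum of
\[
\ord a+nh-\sum_{i>j}h(\fl_i)
\]
over the branches with $\fl_j=\fl$. On the center, the same holds with $\fl_j=0$.
\end{enumerate}

First compare $b_j'$ with $\chi_{\fm_{j+1}}(\delta_j)$. For $j=n$, the difference has order $\ord a+nh$. For $j<n$, we have $\delta_j=u^{-1}(\delta_{j+1}-\gamma_{j+1})$. Scaling by $u^{-1}$ lowers orders by at most $h(\fl)$ on a simple factor $\fl$, and by $1$ on the center. So (ii) for $j+1$ shows that, on each component of $\fc_{\fm_{j+1}}$, the difference has order at least the minimum of $\ord a+nh-\sum_{i>j}h(\fl_i)$ over the corresponding branches. These orders are positive by \eqref{eq:branch}.

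The map $\fc_{\fm_j}\to\fc_{\fm_{j+1}}$ is \'etale at $\gamma_j$, since $\fm_j$ is the centralizer of $\gamma_j$ in $\fm_{j+1}$. It is the product of the identity on $\fz(\fm_{j+1})$ and the maps $\fc_{\fm_j\cap\fl}\to\fc_\fl$ for the simple factors $\fl$ of $\fm_{j+1}$. By Hensel's lemma, $b_j'$ has a unique lift $b_j$ with constant term $\gamma_j$. On each of these factors, lifting preserves congruences modulo powers of $u$. This proves (ii).

The point $\chi(\gamma)+[a]$ and each term $\gamma_ju^{-j}$ are fixed by $\sigma$. By uniqueness of the lifts, so is each $u^{-j}\cdot b_j$. Now (ii) and \eqref{eq:branch} show that Definition~\ref{d:adm} applies to $b_0-\gamma_0$. We obtain $Z$ of the required form with $\chi_\fm(\gamma_0+Z)=b_0$. By (i) and induction on $j$, we have $\chi_{\fm_j}(\delta_j+u^jZ)=b_j$. The case $j=n$ gives the lemma.
\end{proof}

From now on, let $R=\C\ps s$, and let $K$ be an algebraic closure of $\C\ls s$.

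\begin{definition}
A \emph{model} consists of a positive power $\hbar$ of $s$, a parahoric subalgebra $\fp\subset\fg\ls t$, and an element $B\in\fg(R\ls t)$. Its \emph{limit} is the Higgs field $B|_{s=0}\frac{dt}t$. It is a \emph{model of $\fn$} if
\[
d+\hbar^{-1}(B+\eta)\frac{dt}t
\]
is isomorphic to $\fn$ over $K\ls t$ for every $\eta\in\fp^+(K)$.
\end{definition}

Substituting powers of $s$ for $s$, we may assume that any finitely many models have the same $\hbar$.

\begin{prop}\label{p:model}
Let $a(\frac{dt}t)^h$, with $a\in\C\ls t$, be a nonzero $h$-differential with a pole of order at most $c(\fn)$. Then $\fn$ has a model with $\chi(B|_{s=0})=[a]$.
\end{prop}

\begin{proof}
The hypothesis says that $\val a\ge h-c$. We work in $\fg\ls u^\sigma$, with $\frac{du}{u}$ in place of $\frac{dt}t$. By \eqref{eq:descent}, this only changes $a$ by a constant factor and $B$ by a multiple of $\hbar$.

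Let $V$ be the finite-dimensional space $(u^{-n}\fg\ps u)^\sigma/\fp^+$, and consider the constructible set
\[
\Sigma=\{(y,\ y\Ad(p)(\gamma+Y))\mid y\in\C^*,\ p\in P\}\subset\C\times V .
\]
We claim that there is $B_0\in(u^{-n}\fg\ps u)^\sigma$ with $\chi(B_0)=[a]$ and $(0,B_0)\in\overline\Sigma$.

Apply Lemma~\ref{l:hensel} over $K$ to $s^{-h}a$, and put $A=s(\gamma+Z)$. Then
\[
\chi(A)=s\cdot\chi(\gamma)+[a].
\]
The coordinates of this point are polynomials in $s$ over $\C\ls t$, and its value at $s=0$ is $[a]$. So $A'=\varepsilon(\chi(A))$ lies in $\fg(R\ls t)$, and $A$ is regular semisimple by Lemma~\ref{l:cyclic}. By Lemma~\ref{l:conj}, $A'=\Ad(k)A$ for some $k\in G(K\ls t)$.

The partial affine flag variety $G\ls t/P$ is ind-projective. Hence its $K$-point $kP$ extends to an $R'$-point, where $R'$ is the integral closure of $R$ in a finite extension of $\C\ls s$. The projection $G\ls t\to G\ls t/P$ has sections \'etale locally, and $R'$ is strictly henselian. We can therefore write $k=k'p$ with $k'\in G(R'\ls t)$ and $p\in P(K)$. Now
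\[
\Ad(p)A=\Ad(k')^{-1}A' .
\]
The left side has a pole of order at most $n$ in $u$, and the right side has coefficients in $R'$. Let $B_0$ be the reduction of this element modulo the maximal ideal of $R'$. Then $\chi(B_0)=[a]$.

The identity component of $M_0^\sigma$ lies in $P$ and fixes $\gamma$, and $Z$ has constant term in $\overline\orb$. So $(s,\Ad(p)A)$ is a $K$-point of $\overline\Sigma$. Its specialization $(0,B_0)$ lies in $\overline\Sigma$ as well, which proves the claim.

By curve selection, there is an $R$-point $(\hbar,\overline B)$ of $\overline\Sigma$ with special point $(0,B_0)$ and generic point in $\Sigma$. After a change of parameter, $\hbar$ is a power of $s$. Lift $\overline B$ to an element $B$ with $B|_{s=0}=B_0$. Over $K$, we have
\[
\hbar^{-1}B\in\Ad(P(K))(\gamma+Y)+\fp^+(K).
\]
By Lemma~\ref{l:normal}, this is a model of $\fn$.
\end{proof}

\section{The Deligne--Simpson problem}\label{s:global}

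\subsection{From Higgs fields to connections}
An \emph{$\hbar$-connection} on a $G$-bundle is given in local trivializations by operators $\hbar d+A$. A change of trivialization $k$ replaces $A$ by $\Ad(k)A-\hbar(dk)k^{-1}$. When $\hbar=0$, this is a Higgs field.

Fix a nonzero rational $1$-form $\omega$ on $X$. At each $x\in S$, fix a rational function $t$ that is a local coordinate. A rational Higgs field $\theta$ is called elliptic if $\theta/\omega\in\fg(\C(X))$ is elliptic.

\begin{prop}\label{p:global}
Let $\theta$ be an elliptic rational Higgs field whose invariants are holomorphic on $U$. For each $x\in S$, let $(\hbar,\fp_x,B_x)$ be a model whose limit has the same invariants as $\theta$. Then there are a $G$-bundle $\cE$ on $X_R$ and an $\hbar$-connection $D$ on $\cE|_{U_R}$ with the following properties.
\begin{enumerate}
\item The Higgs field $D|_{s=0}$ has the same invariants as $\theta$, and its value at every point of $U$ is a regular element.
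\item In a formal trivialization at $x\in S$, we have $D=\hbar d+(B_x+\eta_x)\frac{dt}t$ with $\eta_x\in\fp_x^+(R)$.
\item The connection $\hbar^{-1}D$ on $U_K$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct the special fiber. Replace $\theta$ by $\varepsilon(\chi(\theta/\omega))\,\omega$. This field is holomorphic with regular values on $U$, away from the divisor of $\omega$. At a point of $U$ in that divisor, with local coordinate $z$, Lemma~\ref{l:conj} conjugates it formally to $\varepsilon(\chi(\theta/dz))\,dz$. At $x\in S$, the same lemma conjugates it to the limit of the model. Use these finitely many loop group elements to modify the trivial bundle. We get a bundle $\cE_0$ on $X$, with formal trivializations at $S$, on which $\theta$ satisfies (1) and the reduction of (2) modulo $s$.

Choose an integer $k$ so large that, for every $x$, gauge transformations congruent to $1$ modulo $t^k$ preserve the set $\hbar d+(B_x+\fp_x^+)\frac{dt}t$. Let $\cM$ be the stack over $R$ that classifies a $G$-bundle on $X$, a trivialization along the divisor $kS$, and an $\hbar$-connection over $U$ lying in this set at each $x$. For a fixed bundle and trivialization, such $\hbar$-connections are the sections of a torsor under a vector bundle $\cV$. Here $\cV$ is the sheaf of adjoint-valued $1$-forms that are holomorphic on $U$ and lie in $\fp_x^+\frac{dt}t$ at $x$. Thus $\cM$ is affine and of finite type over the smooth stack of bundles with level structure. In particular, it is algebraic and locally of finite type over $R$.

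We claim that $\cM$ is smooth over $R$ at $(\cE_0,\theta)$. Across a small extension of Artin rings, the bundle and its level structure lift, and the $\hbar$-connection lifts locally. The obstruction to gluing the local lifts lies in $H^1(X,\cV)$. Changing the lift of the bundle changes this class by an arbitrary element of the image of
\[
\ad\theta\colon H^1(X,\ad\cE_0(-kS))\longrightarrow H^1(X,\cV).
\]
So it suffices to show that this map is surjective.

The annihilator of $\fp_x^+\frac{dt}t$ under the residue pairing is $\fp_x$. By Serre duality, the cokernel is dual to the space of sections $\varphi$ of $\ad\cE_0$ over $U$ that commute with $\theta$ and lie in $\fp_x$ at each $x$. The invariants of such a $\varphi$ are holomorphic functions on all of $X$, so they are constant. Lemma~\ref{l:elliptic}(2) gives $\varphi=0$, and the claim follows. Since $R$ is complete, $(\cE_0,\theta)$ extends to an $R$-point $(\cE,D)$ of $\cM$. It satisfies (1) and (2).

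Suppose that $\hbar^{-1}D$ has a horizontal reduction to a proper parabolic subgroup. The reduction is defined over the fraction field of a finite extension $R'$ of $R$. Let $A$ be the local ring of $X_{R'}$ at the generic point of the special fiber. This is a discrete valuation ring with residue field $\C(X)$. Flag varieties are proper, so the reduction extends over $A$. It defines a parabolic subalgebra $\fq\subset\ad\cE\otimes A$ that is a direct summand.

For a nonzero rational vector field $\partial$ on $X$, the operator $D_\partial$ preserves both $\ad\cE\otimes A$ and the generic fiber of $\fq$. Hence it preserves $\fq$. The special fiber of $\fq$ is then normalized by $\theta(\partial)$, and so contains it. This contradicts Lemma~\ref{l:elliptic}(1).
\end{proof}

\begin{rmk}\label{r:transfer}
A solution over $K$ yields a solution over $\C$. Indeed, $G$, $X$, $S$, the local coordinates and the normal forms of the $\fn_x$ are all defined over a countable algebraically closed field $k_0\subset\C$. The fields $K$ and $\C$ are algebraically closed and have the same transcendence degree over $k_0$, so they are isomorphic over $k_0$. Transport along such an isomorphism preserves the prescribed formal types, irreducibility, and the type of the differential Galois group.
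\end{rmk}

\subsection{The existence theorem}

\begin{thm}\label{thm:main}
Let $(\fn_x)_{x\in S}$ be arbitrary formal $G$-connections, and put $c_x=c(\fn_x)$. They are realizable in each of the following cases:
\begin{enumerate}
\item $g=0$ and $\sum c_x>2h$;
\item $g=1$ and $\sum c_x\ge2$;
\item $g\ge2$;
\item $g=0$, $\sum c_x=2h$, and $h/q$ divides no exponent of $G$, where $q$ is the greatest common divisor of $h$ and the $c_x$.
\end{enumerate}
\end{thm}

\begin{proof}
The line bundle $\Omega_X^{\otimes h}(\sum c_xx)$ has degree $(2g-2)h+\sum c_x$. In cases (1)--(3), this is at least $\max(1,2g)$, so the bundle is globally generated and of positive degree. A general section $a$ then has a simple zero in $U$. Adjoining an $h$th root of $a/\omega^h$ therefore gives an extension of $\C(X)$ of degree $h$. In case (4), the bundle is trivial. A nonzero section $a$ has divisor $-\sum c_xx$ as an $h$-differential, so the extension has degree $h/q$.

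In every case, $\theta=\varepsilon([a/\omega^h])\,\omega$ is elliptic by Lemma~\ref{l:cyclic}. By Proposition~\ref{p:model}, each $\fn_x$ has a model whose limit has the same invariants as $\theta$. Proposition~\ref{p:global} produces an irreducible connection on $U_K$ with formal types $\fn_x$. Now apply Remark~\ref{r:transfer}.
\end{proof}

Proposition~\ref{p:values}(3) gives the following consequence.

\begin{corollary}
If $g\ge1$ and some $\fn_x$ is irregular, then $(\fn_x)$ is realizable. If $g=0$ and $(\fn_x)$ is not realizable, then at most $2h$ of the $\fn_x$ are noncentral, and all slopes are less than $2h$.
\end{corollary}

\subsection{Coxeter singularities}
Let $\fn$ be maximally ramified of slope $r/h$, with leading term $\gamma_nu^{-n}$. The invariants of this term lie in $\C\ls t$, so those of degree less than $h$ vanish. Hence $\chi(\gamma_nu^{-n})$ is a nonzero multiple of $[t^{-r}]$, and $\fn$ is toral by Lemma~\ref{l:cyclic}.

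We use two standard facts about such connections. First, $\fn$ is irreducible, and it is determined by its irregular part. Up to conjugacy, the possible irregular parts are the sums $\sum_{j=1}^rA_jt^{-j/h}$, where $A_r\ne0$ and each $A_j$ lies in a prescribed eigenspace of a fixed Coxeter element \cite[\S2]{JY}. They form a connected family in which the pole order of every root is constant.

Second, the spaces of Stokes data form a local system over any such family \cite{Boa,BY}. By the Riemann--Hilbert correspondence, realizability is therefore unchanged if $\fn$ is replaced by another maximally ramified connection of the same slope.

\begin{thm}\label{thm:cox}
Let $X=\pp$, and suppose that $\fn_{x_0}$ is maximally ramified of slope $r/h$. If $\sum_{x\ne x_0}c(\fn_x)\ge h-r$, then $(\fn_x)_{x\in S}$ is realizable.
\end{thm}

\begin{proof}
The line bundle $\Omega_X^{\otimes h}\bigl((h+r)x_0+\sum_{x\ne x_0}c(\fn_x)x\bigr)$ has nonnegative degree. Let $a$ be a section that does not vanish at $x_0$. As an $h$-differential, $a$ has a pole of order exactly $h+r$ there. This order is prime to $h$, so $\theta=\varepsilon([a/\omega^h])\,\omega$ is elliptic.

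At $x\ne x_0$, use the models from Proposition~\ref{p:model}. At $x_0$, choose a unit $\phi\in\C\ps t$ such that $\phi\gamma_nu^{-n}\frac{du}u$ has the same invariants as $\theta$. Use this field, constant in $s$, as a model, together with the parahoric subalgebra of the normal form.

Proposition~\ref{p:global} and Remark~\ref{r:transfer} give a connection on $U$ with the required formal types away from $x_0$. At $x_0$, its leading term is a nonzero multiple of $\gamma_nu^{-n}$, so it is maximally ramified of slope $r/h$. The two facts above complete the proof.
\end{proof}

\begin{corollary}\label{cor:toral}
Let $X=\pp$, and suppose that at least two of the $\fn_x$ are toral. Then $(\fn_x)$ is realizable, except possibly when $G$ has type $A$ and there are exactly two noncentral singularities, both of slope $1/(h-1)$.
\end{corollary}

\begin{proof}
A toral connection of slope $\nu$ has conductor at least $h$, with equality only if $\nu\le1/(h-1)$. So Theorem~\ref{thm:main} applies unless there are exactly two noncentral singularities and both have slope at most $1/(h-1)$. The denominator of a slope divides a degree of $W$, so these slopes are $1/h$ or $1/(h-1)$. The latter occurs only in type $A$. If one of them is $1/h$, apply Theorem~\ref{thm:cox}.
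\end{proof}

\begin{rmk}
For $G=\SL_h$, the inequality in Theorem~\ref{thm:cox} is also necessary if the other singularities are unramified. Indeed, choose a rank one connection $L$ that is regular singular at $x_0$ and attains the minimum in Example~\ref{ex:sl} at every other point of $S$. If $\nabla$ is a solution, the middle extension of $\nabla\otimes L^{-1}$ has nonpositive Euler characteristic. Since $x_0$ contributes $h+r$, the minima add up to at least $h-r$. We do not know whether the inequality is necessary for all $G$, even when the other singularities are regular.
\end{rmk}

\begin{example}
Let $G=E_8$. For one further singularity with nilpotent residue, the minimal realizable orbits were determined in \cite{JY}; see also the tables in \cite{KW}. Each is the orbit of some $e_J$ with $n(J)\ge30-r$:
\[
\begin{array}{c|cccccccc}
r&29&23&19&17&13&11&7&1\\\hline
J&A_1&2A_1&3A_1&4A_1&A_2{+}3A_1&2A_2{+}2A_1&A_4{+}A_2{+}A_1&E_8\\
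n(J)&6&10&12&15&18&20&23&29
\end{array}
\]
Thus Theorem~\ref{thm:cox} detects every realizable case of this two-point problem.
\end{example}

\section{Differential Galois groups}\label{s:galois}

\begin{thm}\label{thm:gal}
In cases (1)--(3) of Theorem~\ref{thm:main}, the connection can be chosen so that its differential Galois group is $G$, or has Lie algebra $\fh$ with $(\fg,\fh)$ of type
\[
(A_{2k-1},C_k),\quad (D_k,B_{k-1}),\quad (B_3,G_2),\quad (D_4,G_2),\quad\text{or}\quad (E_6,F_4).
\]
\end{thm}

\begin{proof}
Take $a$ and $(\cE,D)$ from the proof of Theorem~\ref{thm:main}, and put $\theta=D|_{s=0}$. Let $H\subset G_K$ be the differential Galois group of $\hbar^{-1}D$. It lies in no proper parabolic subgroup, so it is reductive. Reductive subgroups are rigid in characteristic zero, so after conjugation we may assume that $H$ is defined over $\C$.

The variety $G/H$ is affine. Embed it as a closed orbit $Q$ in a representation $V$ of $G$. The reduction of the connection to $H$ is a horizontal section $v$ of the associated bundle $V(\cE)$ over $U_K$, with values in $Q$. It is defined over the fraction field of a finite extension $R'$ of $R$. Let $\pi$ be a uniformizer of $R'$, and let $j\ge0$ be minimal such that $\pi^jv$ extends over $U_{R'}$. Let $\bar v$ be the reduction of $\pi^jv$ modulo $\pi$. From $Dv=0$ we get $\theta\bar v=0$.

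Suppose that $j>0$. Then $\bar v\ne0$. Every homogeneous invariant of positive degree is constant on $Q$, so it vanishes on $\bar v$. Thus $\bar v$ is unstable over $\C(X)$. By Kempf's theorem \cite{Kempf}, its stabilizer lies in a proper parabolic subgroup defined over $\C(X)$. This contradicts Lemma~\ref{l:elliptic}(1).

Hence $j=0$. Since $Q$ is closed, $\bar v$ takes values in $Q$ at every point of $U$. So every value of $\theta$ on $U$ is conjugate to an element of $\fh$. At a zero of $a$ in $U$, this value is regular nilpotent, by Proposition~\ref{p:global}(1). At the other points of $U$, it has invariants $[y]$ with $y\ne0$.

The proper reductive subalgebras containing a regular nilpotent element were classified by Dynkin; see \cite{SS} or \cite[\S13]{FG}. They are the ones in the statement, the principal $\mathfrak{sl}_2$, the subalgebras $B_k\subset A_{2k}$, and $G_2\subset A_6$. If $h>2$, the Killing form vanishes on an element with invariants $[y]$, whereas it is nonzero on every nonzero semisimple element of the principal $\mathfrak{sl}_2$. On $B_k\subset A_{2k}$ and $G_2\subset A_6$, every invariant of the odd degree $h$ vanishes. These cases are therefore excluded. We conclude by Remark~\ref{r:transfer}.
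\end{proof}

For regular singularities, the differential Galois group is the Zariski closure of the monodromy group. Suppose that $G$ has none of the types listed in Theorem~\ref{thm:gal}. Then any conjugacy classes whose conductors add up to more than $2h$ contain elements with product $1$ that generate a Zariski dense subgroup. We finish by showing that the bound $2h$ is sharp.

\begin{example}\label{ex:sharp}
Let $\Gamma$ be generated by elements $A_i$ with product $1$, and let $V$ be a self-dual representation. Scott's inequality \cite{Scott} reads
\[
\sum_i\rk(A_i-1)\ \ge\ 2\dim V-2\dim V^\Gamma .
\]

Let $G$ be simply connected of type $E_7$, so $2h=36$. The largest mark is $4$, so the class of root elements has conductor at least $4$. Ten root elements with product $1$ can therefore generate a dense subgroup.

In the $56$-dimensional representation, a root element $A$ has $\rk(A-1)=12$. Since $9\cdot12<112$, any nine root elements with product $1$ fix a nonzero vector. The Zariski closure of the group they generate is connected. It lies in a parabolic subgroup if the vector is unstable, and in the derived group of a Levi subgroup of type $E_6$ otherwise. So nine such classes are not realizable. By Theorem~\ref{thm:main}, the conductor is exactly $4$, and we have a nonrealizable collection with $\sum c_x=2h$. In this case $h/q=9$ is an exponent, so the extra hypothesis in case (4) cannot be dropped.

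In types $G_2$, $F_4$ and $B_k$ with $k\ge4$, long root elements have conductor at least $2$, $3$ and $2$, respectively. Theorem~\ref{thm:gal} shows that $7$, $9$ and $2k+1$ of them, with product $1$, can generate a dense subgroup. In the representations of dimension $7$, $26$ and $2k+1$, the ranks $\rk(A-1)$ are $2$, $6$ and $2$. Scott's inequality shows that fewer elements never suffice.
\end{example}

\end{document}
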